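\documentclass[11pt,leqno]{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym,mathrsfs}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}{\bf Lemma}[section]
\newtheorem{remark}{\bf Remark}[section]
\numberwithin{equation}{section}
\newenvironment{proof}{\par\noindent{\bf Proof}. \ }{\quad$\Box$\par\bigskip}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\WW}{{\mbox{\rm\tiny WW}}}
\newcommand{\IK}{{\mbox{\rm\tiny IK}}}

\begin{document}
\begin{center}
{\Large\bf
A short justification of the Isobe--Kakinuma model \\[0.5ex]
as a sixth order shallow water approximation
}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
T. Iguchi proved that over a flat bottom the solutions of an Isobe--Kakinuma model approximate
those of the full water wave equations within $O(\delta^6)$, where $\delta$ is the shallowness
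parameter. We give a short proof of this theorem under the original hypotheses, including the
uniform estimates and the consistency on which it rests.
Two exact identities take the place of the asymptotic expansions, and one energy inequality for a
first order system gives both the uniform time of existence and the error estimate.
No expansion of the Dirichlet-to-Neumann map and no stability theorem for the water wave equations
is needed.
\end{abstract}

\section{Introduction}
\label{section:intro}
The subject of this paper is the accuracy of an Isobe--Kakinuma model for long water waves of large
amplitude over a flat bottom. We use nondimensional variables throughout.
At time $t$ the water occupies the region $0<z<H(x,t)=1+\eta(x,t)$, $x\in\mathbf{R}^n$, so that the
height $z$ is measured from the bottom, and $\delta\in(0,1]$ is the mean depth divided by the typical
wavelength. In terms of the elevation $\eta$ and the surface value $\phi$ of the velocity potential,
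the water wave equations read
\begin{equation}\label{WW}
\left\{
 \begin{array}{l}
  \partial_t\eta-\Lambda\phi=0, \\[0.5ex]
  \displaystyle
  \partial_t\phi+\eta+\frac12|\nabla\phi|^2
   -\delta^2\frac{(\Lambda\phi+\nabla\eta\cdot\nabla\phi)^2}{2(1+\delta^2|\nabla\eta|^2)}=0.
 \end{array}
\right.
\end{equation}
The Dirichlet-to-Neumann map $\Lambda=\Lambda(\eta,\delta)$ is given by
\begin{equation}\label{DN}
\Lambda\phi=(\delta^{-2}\partial_z\Phi-\nabla\eta\cdot\nabla\Phi)|_{z=H}
 =-\nabla\cdot\int_0^H\nabla\Phi\dd z,
\end{equation}
where the velocity potential $\Phi$ is the finite energy solution of
\begin{equation}\label{Laplace}
\Delta\Phi+\delta^{-2}\partial_z^2\Phi=0 \quad\mbox{in}\quad 0<z<H, \qquad
\Phi|_{z=H}=\phi, \qquad \partial_z\Phi|_{z=0}=0.
\end{equation}
M. Isobe \cite{Isobe} and T. Kakinuma \cite{Kakinuma} obtained model equations by restricting the
variational principle of J. C. Luke \cite{Luke} to potentials with prescribed vertical profiles.
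Potentials of the form $\phi_0(x,t)+\delta^2z^2\phi_1(x,t)$ lead to
\begin{equation}\label{IK}
\left\{
 \begin{array}{l}
  \partial_t\eta+\nabla\cdot\bigl(H\nabla\phi_0+\frac13\delta^2H^3\nabla\phi_1\bigr)=0, \\[1ex]
  H^2\partial_t\eta+\nabla\cdot\bigl(\frac13H^3\nabla\phi_0+\frac15\delta^2H^5\nabla\phi_1\bigr)
   -\frac43H^3\phi_1=0, \\[1ex]
  \partial_t\phi_0+\delta^2H^2\partial_t\phi_1+\eta+\frac12|\bu|^2+2\delta^2H^2\phi_1^2=0,
 \end{array}
\right.
\end{equation}
where $\bu=\nabla\phi_0+\delta^2H^2\nabla\phi_1$. We call \eqref{IK} the Isobe--Kakinuma model.

For fixed $\delta$ the model was solved locally in time by Y. Murakami and T. Iguchi \cite{MI} and by
R. Nemoto and T. Iguchi \cite{NI}. Solutions of \eqref{WW} on a time interval independent of $\delta$
were constructed by T. Iguchi \cite{I09} and by B. Alvarez-Samaniego and D. Lannes \cite{AL}.
The shallow water and the Green--Naghdi equations describe these solutions within $O(\delta^2)$ and
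$O(\delta^4)$, respectively; see D. Lannes \cite{Lannes}. For \eqref{IK}, T. Iguchi \cite{I17} obtained
\begin{equation}\label{pointwise}
|\eta^\WW(x,t)-\eta^\IK(x,t)|\lesssim\delta^6.
\end{equation}
His proof has three parts. The model is transformed into a symmetric system with a fourth order
operator acting on the time derivative, which gives uniform estimates. Both \eqref{WW} and \eqref{IK}
are expanded up to $\delta^4$ and compared. Finally, a stability theorem for \eqref{WW} is applied.
In \cite{I18} he treated models of any size and variable bottoms, proving consistency by means of a
modified approximate potential and again appealing to the stability of \eqref{WW}.
V. Duch\^ene \cite{Duchene} presents these models as Galerkin reductions of \eqref{Laplace}.
For interfacial waves, where the full problem is ill-posed, V. Duch\^ene and T. Iguchi \cite{DI}
obtained a conditional error estimate by regarding the exact wave as an approximate solution of the
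model, the approximation of $\Lambda$ being based on \cite{I18}.

In this paper we reprove the three main theorems of \cite{I17}. We compare the solutions in the
direction used in \cite{DI}, and we recover time derivatives from an elliptic equation as in
\cite{MI,I17}. The proof is shortened by the following observations.
\begin{enumerate}
\item
If $\phi_0+\delta^2z^2\phi_1$ has the same surface value and the same vertical mean as $\Phi$, then it
has exactly the same horizontal flux, and it violates the constraint contained in \eqref{IK} by a
single explicit term with the factor $\delta^4$; see \eqref{identity 1}.
\item
Modulo the kinematic condition, the Bernoulli equations in \eqref{WW} and \eqref{IK} differ by a
perfect square; see \eqref{identity 2}. These two identities give the consistency without any expansion.
\item
In terms of the velocities at the heights $H$ and $H/\sqrt5$, the model has an energy inequality
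which is proved as for the shallow water equations. Comparison with the rest state gives the uniform
estimates, and comparison with the water wave gives \eqref{pointwise}.
\end{enumerate}
Apart from textbook facts on Sobolev spaces and linear elliptic equations, we quote only two existence
theorems, Theorems \ref{th:local} and \ref{th:WW} below, whose content is also taken as known in
\cite{I17}. We do not treat the more general models of \cite{I18,DI}.

The paper is arranged as follows. Section \ref{section:result} contains the statements.
In Section \ref{section:time} we bound the time derivatives, and in Section \ref{section:estimate} we
prove the energy inequality and deduce the uniform estimates.
In Section \ref{section:consistency} we derive the two identities.
In Section \ref{section:justification} we combine these results into the error estimate.

\bigskip
\noindent
{\bf Notation}. \
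The norms of $L^2$, $L^\infty$, and the Sobolev space $W^{k,2}$ on $\mathbf{R}^n$ are written
$\|\cdot\|$, $|\cdot|_\infty$, and $\|\cdot\|_k$, and
\[
\|f\|_{k,\delta}^2=\|f\|_k^2+\delta^2\|\nabla f\|_k^2.
\]
The operators $\nabla$, $\Delta$, and $\partial^\alpha$ act on $x$ only, and $[P,Q]=PQ-QP$.
Constants denoted by $C$ or hidden in $\lesssim$ never depend on $\delta$.
For integers $j>n/2$ and $0\leq l\leq j$ we have the classical inequalities
\begin{equation}\label{calculus}
\|fg\|_l\lesssim\|f\|_j\|g\|_l, \qquad
\|[\partial^\alpha,f]g\|\lesssim\|\nabla f\|_j\|g\|_l \quad (|\alpha|\leq l+1).
\end{equation}
By Leibniz' rule also $\|fg\|_{l,\delta}\lesssim\|f\|_{j,\delta}\|g\|_{l,\delta}$. In particular,
polynomials are Lipschitz maps on bounded sets for the norm $\|\cdot\|_{j,\delta}$, uniformly in $\delta$.

\section{Main results}
\label{section:result}
Subtracting the second equation in \eqref{IK} from $H^2$ times the first, we see that the second
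equation may be replaced by the constraint
\begin{equation}\label{constraint}
\Delta\phi_0+\tfrac15\delta^2H^2\Delta\phi_1+2\phi_1=0.
\end{equation}
With $U=(\eta,\phi_0,\phi_1)$ we associate the vector $V$ and the Rayleigh--Taylor coefficient $a$ by
\begin{equation}\label{Va}
V=(\eta,\nabla\phi_0,\delta\phi_1,\delta^2\nabla\phi_1), \qquad
a=1+2\delta^2H(\partial_t\phi_1+\bu\cdot\nabla\phi_1+2\phi_1^2).
\end{equation}
Uniformly in $\delta$, the norm $\|V\|_{m,\delta}$ is equivalent to
\[
\|(\eta,\nabla\phi_0)\|_m+\delta\|(\eta,\nabla\phi_0)\|_{m+1}
 +\delta\|\phi_1\|_m+\delta^2\|\phi_1\|_{m+1}+\delta^3\|\phi_1\|_{m+2},
\]
which is the quantity used in \cite{I17}.

We first state the two quoted results. The first is the main theorem of R. Nemoto and T. Iguchi
\cite{NI}, specialized to \eqref{IK} and rescaled; see also \cite{MI}.
It gives no information as $\delta\to0$.

\begin{theorem}\label{th:local}
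Fix $\delta,M,c>0$ and an integer $k>n/2+1$. There is a time $T=T(\delta,M,c,k)>0$ such that for all
initial data satisfying \eqref{constraint}, $\|V\|_k\leq M$, $H\geq c$, and $a\geq c$, the model
\eqref{IK} has a unique solution with $V\in C([0,T];W^{k,2})$.
\end{theorem}

Here the initial value of $\partial_t\phi_1$, which enters $a$, is computed from the data by
\eqref{dt phi1} below. The second result is due to T. Iguchi \cite{I09}, and we take it in the form
recalled in \cite[Theorem 2.3]{I17}. It supplies the water wave which is to be approximated.

\begin{theorem}\label{th:WW}
Given $M_0,c_0>0$ and $m>n/2+1$, there are $T_2,\delta_2,C>0$ with the following property.
If $0<\delta\leq\delta_2$, $\|\eta_{(0)}\|_{m+7/2}+\|\nabla\phi_{(0)}\|_{m+3}\leq M_0$, and
$1+\eta_{(0)}\geq c_0$, then \eqref{WW} has a unique solution on $[0,T_2]$ with initial data
$(\eta_{(0)},\phi_{(0)})$, and on this interval
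\[
\|\eta\|_{m+3}+\|(\nabla\phi,\partial_t\eta,\partial_t\phi)\|_{m+2}\leq C, \qquad 1+\eta\geq c_0/2.
\]
\end{theorem}

The next three theorems are those which we prove. They contain Theorems 2.1, 2.2, and 2.4 of
\cite{I17}, in this order.

\begin{theorem}\label{th:uniform}
Given $M_0,c_0>0$ and an integer $m>n/2+1$, there are $T_1,C>0$ and $\delta_1\in(0,1]$ with the
following property. If $0<\delta\leq\delta_1$ and the initial data satisfy \eqref{constraint},
$\|V\|_{m,\delta}\leq M_0$, and $H\geq c_0$, then \eqref{IK} has a unique solution on $[0,T_1]$, and on
this interval
\[
\|(V,\partial_t\phi_0)\|_{m,\delta}+\|(\phi_1,\partial_tV)\|_{m-1,\delta}\leq C, \qquad
H\geq c_0/2, \qquad |a-1|\leq1/2.
\]
\end{theorem}

The unknowns of \eqref{WW} and \eqref{IK} are linked by
\begin{equation}\label{trace}
\phi=\phi_0+\delta^2H^2\phi_1.
\end{equation}

\begin{theorem}\label{th:consistency}
Let $m>n/2+6$ in Theorem {\rm\ref{th:uniform}}, define $\phi$ by \eqref{trace}, and let $g_1$ and $g_2$
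be the left-hand sides of the two equations in \eqref{WW}. Then
\[
\|g_1(t)\|_{m-7}+\|g_2(t)\|_{m-5}\leq C\delta^6 \qquad\mbox{for}\quad 0\leq t\leq T_1.
\]
\end{theorem}

\begin{theorem}\label{th:main}
Given $M_0,c_0>0$ and an integer $m>n/2+1$, there are $T_*,\delta_*,C>0$ with the following property.
Let $0<\delta\leq\delta_*$ and
\[
\|\eta_{(0)}\|_{m+11}+\|\nabla\phi_{(0)}\|_{m+10}\leq M_0, \qquad 1+\eta_{(0)}\geq c_0.
\]
Then \eqref{constraint} and \eqref{trace} assign to $(\eta_{(0)},\phi_{(0)})$ unique initial data for
\eqref{IK}. The corresponding solutions $(\eta^\WW,\phi^\WW)$ of \eqref{WW} and
$(\eta^\IK,\phi_0,\phi_1)$ of \eqref{IK} exist on $[0,T_*]$ and, with $\phi^\IK$ given by \eqref{trace},
\begin{equation}\label{error}
\|\eta^\WW(t)-\eta^\IK(t)\|_{m+2}+\|\nabla\phi^\WW(t)-\nabla\phi^\IK(t)\|_{m+2}\leq C\delta^6
\qquad\mbox{for}\quad 0\leq t\leq T_*.
\end{equation}
\end{theorem}

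\begin{remark}
{\rm
We may take $T_*=\min\{T_1,T_2\}$ and $\delta_*=\min\{\delta_1,\delta_2\}$, where Theorems
\ref{th:uniform} and \ref{th:WW} are applied with the indices $m+2$ and $m+7$, respectively.
In \cite{I17} the second term in \eqref{error} is estimated in $W^{m+1,2}$.
The bound \eqref{pointwise} follows from \eqref{error} by Sobolev's inequality.
}
\end{remark}

\section{Estimates of the time derivatives}
\label{section:time}
We introduce the operator $L=L(\eta)$ by
\[
L\psi=2\psi+\tfrac15\delta^2H^2\Delta\psi-\delta^2\Delta(H^2\psi),
\]
so that for all functions $\psi_0$ and $\psi_1$
\begin{equation}\label{eliminate}
L\psi_1=\bigl(\Delta\psi_0+\tfrac15\delta^2H^2\Delta\psi_1+2\psi_1\bigr)-\Delta(\psi_0+\delta^2H^2\psi_1).
\end{equation}
In particular, under \eqref{trace} the constraint \eqref{constraint} is equivalent to
\begin{equation}\label{phi1}
L\phi_1=-\Delta\phi.
\end{equation}
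Up to the factor $\frac23H^3$, $L$ is the elliptic operator of \cite{MI,I17}. We invert it by reducing
it to a Schr\"odinger operator with a positive potential.

\begin{lemma}\label{lem:elliptic}
Let $k>n/2+1$ and $0\leq l\leq k-1$ be integers, $\|\eta\|_{k,\delta}\leq M$, and $H\geq c>0$.
Then $L:W^{l+2,2}\to W^{l,2}$ is bijective and, with $C=C(M,c,k)$,
\[
\|\psi\|_l+\delta\|\psi\|_{l+1}+\delta^2\|\psi\|_{l+2}\leq C\|L\psi\|_l.
\]
\end{lemma}

\begin{proof}
By Leibniz' rule,
$\Delta(H^2\psi)-\frac15H^2\Delta\psi=\frac45H^{-1/2}\Delta(H^{5/2}\psi)-|\nabla\eta|^2\psi$.
Hence, for $q=H^{5/2}\psi$,
\[
H^{1/2}L\psi=Sq:=-\tfrac45\delta^2\Delta q+bq, \qquad b=H^{-2}(2+|\delta\nabla\eta|^2).
\]
We have $C^{-1}\leq b\leq C$ and $\|b-2\|_k\leq C$. Thus $S:W^{l+2,2}\to W^{l,2}$ is bijective and
$\|q\|\leq C\|Sq\|$. Applying this to $\partial^\alpha q$ and using \eqref{calculus}, we get
$\|q\|_l\leq C(\|Sq\|_l+\|q\|_{l-1})$ for $l\geq1$, and so $\|q\|_l\leq C\|Sq\|_l$ by induction.
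The definition of $S$ now bounds $\delta^2\|\Delta q\|_l$, and interpolation bounds $\delta\|q\|_{l+1}$.
We have therefore estimated $\|q\|_{l,\delta}+\delta\|q\|_{l+1,\delta}$. Since $l+1\leq k$,
multiplication by $H^{-5/2}$ is bounded for this norm.
\end{proof}

For a time dependent $U$ which satisfies \eqref{constraint} we define the residuals
\begin{equation}\label{residual}
f_1=\partial_t\eta+\nabla\cdot Q, \qquad f_2=\partial_t\phi_0+\delta^2H^2\partial_t\phi_1+F,
\end{equation}
where
\[
Q=H\nabla\phi_0+\tfrac13\delta^2H^3\nabla\phi_1, \qquad F=\eta+\tfrac12|\bu|^2+2H^2(\delta\phi_1)^2.
\]
Then $U$ solves \eqref{IK} exactly when $f_1=f_2=0$. Note that $\bu$, $Q$, and $F$ are polynomials in
$V$, that $a$ is a polynomial in $(V,\delta^2\partial_t\phi_1)$, and that their coefficients do not
depend on $\delta$. For an integer $k>n/2+1$ and $M,c>0$, we write $U\in\mathscr{B}_k(M,c)$ if on the
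time interval under consideration $U$ satisfies \eqref{constraint} and
\[
\|V\|_{k,\delta}+\|f_1\|_{k-1,\delta}+\|f_2\|_{k,\delta}\leq M, \qquad c\leq H\leq c^{-1}.
\]
When two such functions $U$ and $U'$ are compared, a prime marks the quantities belonging to $U'$, and
a dot marks differences: $\dot V=V-V'$, $\dot a=a-a'$, and so on.

\begin{lemma}\label{lem:time}
There is $C=C(M,c,k)$ such that for $U,U'\in\mathscr{B}_k(M,c)$
\begin{equation}\label{Lipschitz}
\|(\dot\phi_1,\partial_t\dot V)\|_{k-1,\delta}
+\|(\partial_t\dot\phi_0,\delta^2\partial_t\dot\phi_1,\dot a)\|_{k,\delta}
\leq C\bigl(\|\dot V\|_{k,\delta}+\|\dot f_1\|_{k-1,\delta}+\|\dot f_2\|_{k,\delta}\bigr).
\end{equation}
If $U$ solves \eqref{IK}, then moreover $|a-1|_\infty\leq C\delta$ and $|\partial_ta|_\infty\leq C$.
\end{lemma}

\begin{proof}
Let $N$ be the sum in parentheses on the right of \eqref{Lipschitz}. From \eqref{constraint} and
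\eqref{residual} we read off $\|(\dot\phi_1,\partial_t\dot\eta)\|_{k-1,\delta}\leq CN$.
We next apply \eqref{eliminate} to $(\partial_t\phi_0,\partial_t\phi_1)$. By \eqref{residual} and the
time derivative of \eqref{constraint},
\begin{equation}\label{dt phi1}
L\partial_t\phi_1=G:=\Delta(F-f_2)-\tfrac15\delta^2\partial_t(H^2)\Delta\phi_1.
\end{equation}
(For fixed $\delta$, the maps $t\mapsto\Delta\phi\in L^2$ and $t\mapsto L^{-1}$, with values in the
operators from $L^2$ to $W^{2,2}$, are Lipschitz. Thus $\partial_t\phi_1$ exists in $W^{2,2}$ by
\eqref{phi1}. In the same way \eqref{dt phi1} justifies the second differentiation below.)
It follows that $L\partial_t\dot\phi_1=\dot G-(L-L')\partial_t\phi_1'$, and the product inequality gives
\[
\|\dot G\|_{k-2,\delta}\leq CN, \qquad
\|(L-L')\partial_t\phi_1'\|_{k-2,\delta}\leq C\|\dot\eta\|_{k,\delta}\|\delta^2\partial_t\phi_1'\|_{k,\delta}.
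\]
Lemma \ref{lem:elliptic} with $l=k-2$ and $l=k-1$ therefore yields
\[
\|\delta\partial_t\dot\phi_1\|_{k-1,\delta}+\|\delta^2\partial_t\dot\phi_1\|_{k,\delta}
\leq CN(1+\|\delta^2\partial_t\phi_1'\|_{k,\delta}).
\]
The same inequality for the pair $(U',0)$ shows that the last factor is bounded.
The estimates of $\partial_t\dot\phi_0$ and $\dot a$ now follow from \eqref{residual} and \eqref{Va},
and \eqref{Lipschitz} is proved.

Let $U$ be a solution. Taking $U'=0$ we see that $\delta\partial_t\phi_1$, $\delta\nabla\phi_1$, and
$\phi_1$ are bounded in $W^{k-1,2}\subset L^\infty$, whence $|a-1|_\infty\leq C\delta$.
Differentiation of \eqref{dt phi1} gives $L\partial_t^2\phi_1=\Delta G_1-G_2$ with
\[
G_1=\partial_tF+\delta^2\partial_t(H^2)\partial_t\phi_1, \qquad
G_2=\tfrac15\delta^2\bigl(\partial_t^2(H^2)\Delta\phi_1+2\partial_t(H^2)\Delta\partial_t\phi_1\bigr).
\]
As $\|\partial_tV\|_{k-1,\delta}\leq C$ and $\partial_t^2\eta=-\nabla\cdot\partial_tQ$, we have
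$\|G_1\|_{k-1,\delta}+\|G_2\|_{k-2}\leq C$. By Lemma \ref{lem:elliptic},
$\delta^2\|\partial_t^2\phi_1\|_{k-1}\leq C\delta(\|G_1\|_k+\|G_2\|_{k-2})\leq C$, and so
$|\partial_ta|_\infty\leq C$.
\end{proof}

\section{Uniform estimates}
\label{section:estimate}
The following lemma is the only energy estimate for an evolution equation that we need.

\begin{lemma}\label{lem:energy}
On an interval $[0,T]$ let $U\in\mathscr{B}_k(M,c)$ be a solution of \eqref{IK} with $|a-1|\leq1/2$,
and let $U'\in\mathscr{B}_{k+1}(M,c)$ satisfy $\|f_1'\|_{k,\delta}+\|f_2'\|_{k+1,\delta}\leq R$. Then
\[
\|\dot V(t)\|_{k,\delta}\leq C_1e^{Ct}\bigl(\|\dot V(0)\|_{k,\delta}+R\bigr)
\qquad\mbox{for}\quad 0\leq t\leq T,
\]
where $C=C(M,c,k)$, whereas $C_1=C_1(c,k)\geq1$ does not depend on $M$.
\end{lemma}

\begin{proof}
Put $D=\partial_t+\bu\cdot\nabla$. The first equation in \eqref{residual}, the constraint, and the
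gradient of the second equation in \eqref{residual} are
\begin{equation}\label{system}
\left\{
 \begin{array}{l}
  D\eta+H\bigl(\Delta\phi_0+\frac13\delta^2H^2\Delta\phi_1\bigr)=f_1, \\[0.7ex]
  \Delta\phi_0+\frac15\delta^2H^2\Delta\phi_1+2\phi_1=0, \\[0.7ex]
  D\nabla\phi_0+\delta^2H^2D\nabla\phi_1+a\nabla\eta+4H^2(\delta\phi_1)\nabla(\delta\phi_1)=\nabla f_2.
 \end{array}
\right.
\end{equation}
The left-hand side has the form $\sum_{j=0}^nA_j\partial_jV+(0,2\phi_1,0)^{\rm T}$, where
$\partial_0=\partial_t$ and the rectangular matrices $A_j$ are polynomials in $(V,a)$ with coefficients
independent of $\delta$. Subtracting the system for $U'$ from that for $U$, we obtain
\begin{equation}\label{difference}
\sum_{j=0}^nA_j\partial_j\dot V+(0,2\dot\phi_1,0)^{\rm T}
=-(f_1',0,\nabla f_2')^{\rm T}-\sum_{j=0}^n\dot A_j\partial_jV'.
\end{equation}
Put $N=\|\dot V\|_{k,\delta}+R$. We apply Lemma \ref{lem:time} to the pairs $(U,U')$ and $(U,0)$, and
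with the index $k+1$ to $(U',0)$. This gives, for $0\leq j\leq n$,
\begin{equation}\label{bounds}
\|(\dot A_j,\delta^2\partial_t\dot\phi_1)\|_{k,\delta}+\|\partial_j\dot V\|_{k-1,\delta}\leq CN, \qquad
\|\nabla A_j\|_{k-1,\delta}+\|\partial_jV'\|_{k,\delta}\leq C.
\end{equation}
It also shows that $\phi_1$, $H$, $\bu$, $\nabla\bu$, and the first derivatives of $H$ and $a$ in
$(x,t)$ are bounded in $L^\infty$ by $C$.

Let $J_\epsilon$ be a Friedrichs mollifier in $x$, and let $P$ be one of the operators
$J_\epsilon\partial^\alpha$ and $\delta J_\epsilon\partial^\alpha\partial_i$ with $|\alpha|\leq k$ and
$1\leq i\leq n$. Uniformly in $\epsilon\in(0,1]$ we have
\begin{equation}\label{commutator}
\|[P,A]g\|\lesssim\|\nabla A\|_{k-1,\delta}\|g\|_{k-1,\delta}.
\end{equation}
Indeed, this follows from \eqref{calculus}, the identity
$[\partial^\alpha\partial_i,A]g=[\partial^\alpha,A]\partial_ig+\partial^\alpha((\partial_iA)g)$, and
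Friedrichs' inequality $\|[J_\epsilon,A]g\|\lesssim|\nabla A|_\infty\|g\|_{-1}$.

Write $X\equiv Y$ when $\|X-Y\|\leq CN$, and put $(\zeta,\psi_0,\psi_1)=P\dot U$. We apply $P$ to
\eqref{difference} and use \eqref{bounds} and \eqref{commutator}. The last term on the left of
\eqref{system} contributes $4H^2\phi_1\,\delta^2\nabla\psi_1\equiv0$, so that
\begin{equation}\label{linear}
\left\{
 \begin{array}{l}
  D\zeta+H\bigl(\Delta\psi_0+\frac13\delta^2H^2\Delta\psi_1\bigr)\equiv0, \\[0.7ex]
  \Delta\psi_0+\frac15\delta^2H^2\Delta\psi_1+2\psi_1\equiv0, \\[0.7ex]
  D\nabla\psi_0+\delta^2H^2D\nabla\psi_1+a\nabla\zeta\equiv0.
 \end{array}
\right.
\end{equation}
We introduce the velocities at the heights $H$ and $H/\sqrt5$ and a pressure by
\[
\bv=\nabla\psi_0+\delta^2H^2\nabla\psi_1, \qquad
\bw=\nabla\psi_0+\tfrac15\delta^2H^2\nabla\psi_1, \qquad
p=\tfrac45\delta^2H^2D\psi_1.
\]
By \eqref{bounds} we have $p\equiv0$, and hence
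$\nabla p\equiv\frac45\delta^2H^2D\nabla\psi_1\equiv D(\bv-\bw)$.
Since $\frac13=\frac16+\frac56\cdot\frac15$, the system \eqref{linear} becomes
\[
\begin{array}{ll}
 D\zeta+H\nabla\cdot\bigl(\frac16\bv+\frac56\bw\bigr)\equiv0, \qquad
  & D\bv+\nabla(a\zeta)\equiv0, \\[0.7ex]
 \nabla\cdot\bw+2\psi_1\equiv0,
  & D\bw+\nabla(a\zeta+p)\equiv0.
\end{array}
\]
Consider the energy density
\[
e_P=aH^{-1}\zeta^2+\tfrac16|\bv|^2+\tfrac56|\bw|^2+\tfrac43\delta^2H^2\psi_1^2.
\]
Up to terms whose $L^1$-norm is at most $CN^2$, we have
\begin{align*}
\tfrac12De_P
&=-a\zeta\nabla\cdot\bigl(\tfrac16\bv+\tfrac56\bw\bigr)
 -\bigl(\tfrac16\bv+\tfrac56\bw\bigr)\cdot\nabla(a\zeta)-\tfrac56\bw\cdot\nabla p+\tfrac53p\psi_1 \\
&=-\nabla\cdot\bigl\{a\zeta\bigl(\tfrac16\bv+\tfrac56\bw\bigr)+\tfrac56p\bw\bigr\}
 +\tfrac56p(\nabla\cdot\bw+2\psi_1).
\end{align*}
Both factors in the last term are $\equiv0$, and $\nabla\cdot\bu$ is bounded. Therefore
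$\frac{\rm d}{{\rm d}t}\int e_P\dd x\leq CN^2$.

We integrate in time, sum over $P$, and let $\epsilon\to0$. The limit $\mathscr{E}$ of
$\sum_P\int e_P\dd x$ is equivalent to $\|\dot V\|_{k,\delta}^2$ with constants depending only on $c$
and $k$, because $|a-1|\leq1/2$ and $\bv-\bw=\frac45H^2\delta^2\nabla\psi_1$. It satisfies
$\mathscr{E}(t)\leq\mathscr{E}(0)+C\int_0^t(\mathscr{E}(\tau)+R^2)\dd\tau$, and Gronwall's inequality
for $\mathscr{E}+R^2$ finishes the proof.
\end{proof}

\begin{remark}
{\rm
The numbers $\pm1$, $\pm1/\sqrt5$ and $\frac16$, $\frac56$ are the nodes and the weights of the four
point Gauss--Lobatto rule, which is exact for polynomials of degree five. Thus $\frac12He_P$ is the
density of the natural energy of the linearized model (compare \cite{NI,I18,DI}), written as a sum of
squares.
}
\end{remark}

\noindent
{\bf Proof of Theorem \ref{th:uniform}}. \
Choose $c=c(M_0,c_0,m)$ so that $|\eta(t)-\eta(0)|_\infty\leq c_0/2$ implies $c\leq H\leq c^{-1}$, and
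put $M=4C_1M_0$ with $C_1=C_1(c,m)$. Suppose that on some interval $[0,T]$ a solution satisfies
\begin{equation}\label{bootstrap}
\|V(t)\|_{m,\delta}\leq M, \qquad |\eta(t)-\eta(0)|_\infty\leq c_0/2.
\end{equation}
By Lemma \ref{lem:time} there is $\delta_1=\delta_1(M,c,m)$ such that $|a-1|\leq1/2$ for
$\delta\leq\delta_1$. Lemmas \ref{lem:energy} and \ref{lem:time} with $U'=0$ then give
\[
\|V(t)\|_{m,\delta}\leq C_1e^{Ct}M_0, \qquad |\eta(t)-\eta(0)|_\infty\leq Ct.
\]
For $t\leq T_1:=C^{-1}\min\{\log2,c_0/4\}$ these bounds improve \eqref{bootstrap} by a factor $2$.
The estimate of $a-1$ uses \eqref{dt phi1} at one time only, so it holds for the initial data as well.
Hence, for each fixed $\delta\leq\delta_1$, Theorem \ref{th:local} with $k=m+1$ starts a unique solution
and prolongs it by a fixed amount of time as long as \eqref{bootstrap} holds. By continuity the solution
exists and satisfies \eqref{bootstrap} on $[0,T_1]$. The remaining bounds are \eqref{Lipschitz} with
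$U'=0$.
\quad$\Box$

\section{Consistency of the Isobe--Kakinuma model}
\label{section:consistency}
In this section $s>n/2+6$ is an integer, $(\eta,\phi)$ is any pair with
\begin{equation}\label{hypothesis}
\|\eta\|_{s,\delta}+\|\nabla\phi\|_s\leq M, \qquad H\geq c>0,
\end{equation}
and $C=C(M,c,s)$. By \eqref{phi1} and Lemma \ref{lem:elliptic}, the equations \eqref{constraint} and
\eqref{trace} have exactly one solution $(\phi_0,\phi_1)$ with $\phi_1\in W^{2,2}$, and
\begin{equation}\label{lift}
\|\phi_1\|_{s-1}+\|V\|_{s-2}\leq C.
\end{equation}
Let $\Phi$ be the solution of \eqref{Laplace}. By elliptic regularity it is of class $C^6$ up to the
boundary, which justifies the calculations below. The only uniform information on $\Phi$ that we use is
the following standard bound (compare \cite{AL,I09,Lannes}), whose proof we include.

\begin{lemma}\label{lem:strip}
It holds that $\int_0^1\|(\nabla\Phi)(\cdot,\sigma H(\cdot))\|_s^2\dd\sigma\leq C$.
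\end{lemma}

\begin{proof}
Put $\tilde\Phi(x,\sigma)=\Phi(x,\sigma H(x))$ and $\nabla_\delta=(\nabla,\delta^{-1}\partial_\sigma)$.
At $z=\sigma H$ we have
\[
\begin{pmatrix}\nabla\Phi\\ \delta^{-1}\partial_z\Phi\end{pmatrix}=B\nabla_\delta\tilde\Phi, \qquad
B=\begin{pmatrix} I_n & -\sigma H^{-1}\delta\nabla\eta \\ 0 & H^{-1}\end{pmatrix}.
\]
The matrix $A=HB^{\rm T}B$ is uniformly positive, and $\|(A-I_{n+1},B-I_{n+1})\|_s\leq C$ for each
$\sigma$. The weak form of \eqref{Laplace} states that
$\iint A\nabla_\delta\tilde\Phi\cdot\nabla_\delta\chi\dd x\dd\sigma=0$ whenever $\chi$ vanishes at
$\sigma=1$. For $|\alpha|\leq s$ we apply $\partial^\alpha$ to this equation and test with
$\chi=\partial^\alpha(\tilde\Phi-\phi)$, as is justified by difference quotients. In the $L^2$-norm of
the strip $\mathbf{R}^n\times(0,1)$ we find
\[
\|\partial^\alpha\nabla_\delta\tilde\Phi\|_{L^2}
\leq C\bigl(\|\partial^\alpha\nabla\phi\|+\|[\partial^\alpha,A]\nabla_\delta\tilde\Phi\|_{L^2}\bigr).
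\]
By \eqref{calculus} and induction on $|\alpha|$,
$\int_0^1\|\nabla_\delta\tilde\Phi\|_s^2\dd\sigma\leq C$. It remains to multiply by $B$.
\end{proof}

We now estimate the error $\rho=\Lambda\phi+\nabla\cdot Q$ which the model makes in the
Dirichlet-to-Neumann map.

\begin{lemma}\label{lem:DN}
It holds that $\|\rho\|_{s-7}+\delta\|\rho\|_{s-6}+\delta^2\|\rho\|_{s-5}\leq C\delta^6$.
\end{lemma}

\begin{proof}
We decompose $\Phi=\phi_0^*(x)+\delta^2z^2\phi_1^*(x)+E(x,z)$ in such a way that
\begin{equation}\label{E}
E|_{z=H}=0, \qquad \int_0^HE\dd z=0.
\end{equation}
Explicitly, $\phi_0^*=\phi-\delta^2H^2\phi_1^*$ and
$\frac23\delta^2H^2\phi_1^*=\int_0^1(\phi-\tilde\Phi)\dd\sigma$, so that $\phi_1^*\in W^{s,2}$ by the
preceding proof. It follows from \eqref{E} that $\int_0^H\nabla E\dd z=0$, and $E$ does not contribute
to \eqref{DN}. Now \eqref{trace} gives $Q=H\nabla\phi-\frac23\delta^2\nabla(H^3\phi_1)$, and the same
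formula with $\phi_1^*$ in place of $\phi_1$ gives $\int_0^H\nabla\Phi\dd z$. Hence
\begin{equation}\label{rho}
\rho=\tfrac23\delta^2\Delta\bigl(H^3(\phi_1^*-\phi_1)\bigr).
\end{equation}

To find an equation for $\phi_1^*-\phi_1$, we multiply Laplace's equation
\[
\Delta\phi_0^*+\delta^2z^2\Delta\phi_1^*+2\phi_1^*=-\Delta E-\delta^{-2}\partial_z^2E
\]
by $H^2-z^2$ and integrate over $0<z<H$. By \eqref{eliminate} and \eqref{phi1}, the left-hand side gives
\[
\tfrac23H^3\bigl(\Delta\phi_0^*+\tfrac15\delta^2H^2\Delta\phi_1^*+2\phi_1^*\bigr)
=\tfrac23H^3L(\phi_1^*-\phi_1).
\]
On the right-hand side the singular term drops out: by \eqref{E} and $\partial_zE|_{z=0}=0$,
\[
\int_0^H(H^2-z^2)\partial_z^2E\dd z=2HE|_{z=H}-2\int_0^HE\dd z=0.
\]
Moreover, since $H^2-z^2$ vanishes on the surface and both $E$ and $\nabla E$ have zero vertical mean,
\[
\int_0^H(H^2-z^2)\Delta E\dd z=\Delta\int_0^H(H^2-z^2)E\dd z=-\Delta\int_0^Hz^2E\dd z.
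\]
We evaluate the last moment with the Peano type kernel $K=(H^2-z^2)^3$, for which
$\partial_z^4K=72H^2-360z^2$. The functions $E,K,\partial_zK,\partial_z^2K$ vanish at $z=H$. The first
and third $z$-derivatives of $K$ and of $E$ vanish at $z=0$, because
$\partial_z^3E=-\delta^2\Delta\partial_z\Phi$. Four integrations by parts thus leave no boundary terms, and
\[
-360\int_0^Hz^2E\dd z=\int_0^H(\partial_z^4K)E\dd z=\int_0^HK\partial_z^4E\dd z.
\]
As $\partial_z^4E=\partial_z^4\Phi=\delta^4\Delta^2\Phi$, we arrive at the exact formula
\begin{equation}\label{identity 1}
L(\phi_1^*-\phi_1)=-\frac{\delta^4}{240H^3}\,\Delta\int_0^H(H^2-z^2)^3\Delta^2\Phi\dd z.
\end{equation}

The integral in \eqref{identity 1} is a sum of terms $\int_0^HK\partial^\beta\partial_i\Phi\dd z$ with
$|\beta|=3$. Since $\partial^\gamma K$ contains the factor $(H^2-z^2)^{3-|\gamma|}$, Leibniz' rule gives
\[
\int_0^HK\partial^\beta\partial_i\Phi\dd z
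=\sum_{\gamma\leq\beta}(-1)^{|\gamma|}\binom{\beta}{\gamma}
 \partial^{\beta-\gamma}\int_0^H(\partial^\gamma K)\partial_i\Phi\dd z.
\]
At $z=\sigma H$, the function $\partial^\gamma K$ is a polynomial in $\sigma$ and in derivatives of
$\eta$ of order at most $|\gamma|$. By Lemma \ref{lem:strip} the last integral is therefore bounded in
$W^{s-|\gamma|,2}$, and the sum is bounded in $W^{s-3,2}$. Thus
$\|L(\phi_1^*-\phi_1)\|_{s-5}\leq C\delta^4$. Lemma \ref{lem:elliptic} yields
$\delta^j\|\phi_1^*-\phi_1\|_{s-5+j}\leq C\delta^4$ for $j=0,1,2$, and \eqref{rho} gives the assertion.
\end{proof}

Suppose next that $(\eta,\phi)$ depends on $t$. Let $g_1,g_2$ be the left-hand sides of \eqref{WW}, and
let $f_1,f_2$ be the residuals \eqref{residual} of $(\eta,\phi_0,\phi_1)$.

\begin{lemma}\label{lem:residual}
It holds that $f_1-g_1=\rho$ and $\|f_2-g_2+2\delta^2H\phi_1g_1\|_{s-5}\leq C\delta^6$.
\end{lemma}

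\begin{proof}
The first assertion is the definition of $\rho$. Put $Z=2H\phi_1$,
$Y=\Lambda\phi+\nabla\eta\cdot\nabla\phi$, and $\omega=1+\delta^2|\nabla\eta|^2$. By \eqref{trace} we have
$\partial_t\phi_0+\delta^2H^2\partial_t\phi_1=\partial_t\phi-\delta^2Z\partial_t\eta$ and
$\bu=\nabla\phi-\delta^2Z\nabla\eta$, so that
\[
f_2=\partial_t\phi+\eta+\tfrac12|\nabla\phi|^2+\delta^2\bigl(\tfrac12\omega Z^2-ZY-Zg_1\bigr)
=g_2+\frac{\delta^2}{2\omega}(\omega Z-Y)^2-\delta^2Zg_1.
\]
Here $\omega Z-Y=Z-\bu\cdot\nabla\eta+\nabla\cdot Q-\rho$, while \eqref{constraint} gives
$\nabla\cdot Q=\bu\cdot\nabla\eta-Z+\frac{2}{15}\delta^2H^3\Delta\phi_1$. Consequently
\begin{equation}\label{identity 2}
f_2-g_2+2\delta^2H\phi_1g_1
=\frac{\delta^2}{2\omega}\Bigl(\frac{2}{15}\delta^2H^3\Delta\phi_1-\rho\Bigr)^2.
\end{equation}
By \eqref{lift} and Lemma \ref{lem:DN}, the expression in parentheses is $O(\delta^2)$ in the algebra
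$W^{s-5,2}$.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{th:consistency}}. \
In view of
\begin{equation}\label{gradient}
\nabla\phi=\bu+2H(\delta\phi_1)(\delta\nabla\eta),
\end{equation}
Theorem \ref{th:uniform} implies \eqref{hypothesis} with $s=m$. Since $f_1=f_2=0$, Lemma
\ref{lem:residual} gives $g_1=-\rho$ and $\|g_2\|_{m-5}\leq C(\delta^6+\delta^2\|\rho\|_{m-5})$.
Lemma \ref{lem:DN} completes the proof.
\quad$\Box$

\section{Rigorous justification of the Isobe--Kakinuma model}
\label{section:justification}
It remains to prove Theorem \ref{th:main}. Theorem \ref{th:WW} with the index $m+7$ provides
$(\eta^\WW,\phi^\WW)$ on $[0,T_2]$ for $\delta\leq\delta_2$, and this pair satisfies \eqref{hypothesis}
with $s=m+9$. Let $U'=(\eta^\WW,\phi_0',\phi_1')$ be determined from it at each time by
\eqref{constraint} and \eqref{trace}, as at the beginning of Section \ref{section:consistency}.
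In particular, $U'(0)$ is the unique choice of initial data in the statement.
This time $g_1=g_2=0$, so \eqref{lift} and Lemmas \ref{lem:DN} and \ref{lem:residual} give
\[
\|V'\|_{m+3,\delta}\leq C, \qquad \|f_1'\|_{m+2,\delta}+\|f_2'\|_{m+3,\delta}\leq C\delta^6
\qquad\mbox{on}\quad[0,T_2].
\]
For $\delta\leq\delta_1$, Theorem \ref{th:uniform} with the index $m+2$ provides the solution
$U=(\eta^\IK,\phi_0,\phi_1)$ of \eqref{IK} on $[0,T_1]$ with $U(0)=U'(0)$.
Put $T_*=\min\{T_1,T_2\}$ and $\delta_*=\min\{\delta_1,\delta_2\}$. Lemma \ref{lem:energy} applies on
$[0,T_*]$ with $k=m+2$, $R=C\delta^6$, and $\dot V(0)=0$, and yields
\[
\|V(t)-V'(t)\|_{m+2,\delta}\leq C\delta^6 \qquad\mbox{for}\quad 0\leq t\leq T_*.
\]
The first component of $V$ is $\eta$, and by \eqref{gradient} $\nabla\phi$ is a polynomial in
$(V,\delta\nabla\eta)$ with coefficients independent of $\delta$. Hence \eqref{error} follows, and
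Theorem \ref{th:main} is proved.
\quad$\Box$

\end{document}
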